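# Counting the couplings left free by soft theorems on the $\mathcal N=4$ Coulomb branch

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much of the rank-one Coulomb-branch effective action of $\mathcal N=4$ SYM is left free by supersymmetry and by the soft theorems of broken conformal and R-symmetry. The result covers the whole vector multiplet, all multiplicities and all orders in derivatives. The number of new coefficients at each order is given exactly by a Molien–Weyl integral minus an explicit correction. Up to nine derivatives, every amplitude is fixed by the four-point amplitude. Up to eleven derivatives one complex six-photon coefficient must be added, and it does not affect amplitudes of dilatons and pions. At twelve derivatives there are eight new coefficients. We also count the couplings allowed by the leading soft theorems alone, and find that scale and conformal invariance first differ at twelve derivatives.

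## 1 Introduction

Effective actions on the moduli space of a superconformal theory are constrained both by unbroken supersymmetry and by the broken symmetries. For $\mathcal N=4$ super Yang–Mills (SYM), the four-derivative terms are known exactly [2, 3], and on-shell arguments give further non-renormalization theorems [4]. The broken symmetries act on amplitudes through soft theorems [5], which can be turned into recursion relations [6].

Bianchi, Guerrieri, Huang, Lee and Wen [1] combined these constraints. They showed that pure dilaton amplitudes up to ten derivatives are fixed by the four-point amplitude. For amplitudes with R-symmetry pions they conjectured the same at eight derivatives and left ten derivatives open. At twelve derivatives their analysis leaves five coefficients in the dilaton sector alone. Later work has addressed double-soft limits and uniqueness of dilaton amplitudes [7], as well as four-point Coulomb-branch scattering at finite coupling [8]. To our knowledge the combined constraints have not been solved at general order.

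In this paper we show that, once the lower orders are given, the amplitudes with $d$ derivatives and total helicity $h$ are fixed up to exactly $N_{d,h}$ constants, for all multiplicities together. We obtain $N_{d,h}$ in closed form, eq. (2.5). The first terms are

$$\sum N_{d,h}\,t^dy^h=t^4+t^8+t^{10}(1+y^2+y^{-2})+t^{12}(4+y^2+y^{-2}+y^4+y^{-4})+O(t^{13}).\tag{1.1}$$

This proves the eight-derivative conjecture of [1], including photons and fermions. It extends the ten-derivative theorem to every amplitude with $h=0$. At twelve derivatives, four coefficients suffice for all such amplitudes.

The method is to write the ambiguity at each order as a full superspace integral and to count the conformal ones with a BRST complex. Superspace invariants of the free multiplet were constructed in [9], and polynomial supersymmetric deformations were classified in [10]. Here we need integrands of negative degree in the fields, to which unitary representation theory does not directly apply. The counting adapts the vanishing theorem of Frenkel, Garland and Zuckerman [11]. That theorem fails in our setting because $|\phi|^{-4}$ is harmonic on $\mathbb R^6\setminus\{0\}$, and the main step is to compute the failure exactly.

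Section 2 states the assumptions and the result. Section 3 solves the supersymmetry constraints, and section 4 imposes the sub-leading soft theorem. Section 5 identifies the low-order coefficients, section 6 compares scale and conformal symmetry, and section 7 concludes.

## 2 Soft theorems

We consider one abelian vector multiplet $(\phi^a,\psi,\bar\psi,F,\bar F)$ with $\langle\phi^6\rangle=v$. The fluctuation of $\phi^6$ is the dilaton $\varphi$, and the other five scalars $\phi^I$ are the pions. As in [1], we study tree amplitudes of a local Lorentz and Sp(4) invariant action, whose interactions have at least four fields and four derivatives. We assume neither parity nor charge conjugation.

The superamplitudes obey the supersymmetry Ward identities and, for $n\ge4$, the soft theorems

$$v\,\mathcal A_{n+1}(\dots,\phi^I(q))=R^I\mathcal A_n+O(q),\tag{2.1}$$

$$v\,\mathcal A_{n+1}(\dots,\varphi(q))=-\sum_{i=1}^n\Big(\tfrac12\lambda_i\partial_{\lambda_i}+\tfrac12\tilde\lambda_i\partial_{\tilde\lambda_i}+1+q^{\alpha\dot\alpha}\frac{\partial^2}{\partial\lambda_i^\alpha\partial\tilde\lambda_i^{\dot\alpha}}\Big)\mathcal A_n+O(q^2).\tag{2.2}$$

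Here $R^I$ are the broken R-symmetry generators, and momentum delta functions are included. For scalar legs these are the soft theorems of [1].

The *order* $d$ of an amplitude is its degree in momenta, not counting the delta function. The constraints are linear and preserve $d$ and $h$. Diagrams of order $d$ that contain a propagator involve only vertices of order at most $d-2$. Two solutions that agree below order $d$ therefore differ at order $d$ by a sequence of *polynomial* solutions. Conversely, any such sequence can be added at that order.

Let $\mathcal I_{d,h}$ be the space of these polynomial solutions and $N_{d,h}$ its complex dimension. Hermiticity relates $h$ to $-h$, so $\sum_hN_{d,h}$ counts real coefficients. We write $\widetilde{\mathcal I}_{d,h}$ and $\widetilde N_{d,h}$ when (2.2) is imposed only at $O(q^0)$.

### 2.1 The counting formula

A *letter* is an on-shell field or one of its derivatives, other than an undifferentiated scalar. The fields $\psi$, $F$ and $\partial\phi$ have orders $\frac12$, $1$ and $1$, and each derivative adds one. A letter of order $r$ and helicity $Y$ has spin $(\frac{r+Y}2,\frac{r-Y}2)$. It lies in the $\mathbf 1+\mathbf 5$, $\mathbf 4$ or $\mathbf 1$ of Sp(4) for $|Y|=0,\frac12,1$ respectively.

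Let $\mathcal B$ be the algebra of polynomials in all letters except $\psi$, $\bar\psi$ and $\partial_\mu\varphi$. For $g\in SU(2)\times SU(2)\times Sp(4)$, define

$$B={\rm Tr}_{\mathcal B}\big(t^{r}y^{Y}g\big),\qquad \Delta=\frac{\det_P(1-tg)}{\det_Q(1+\sqrt{ty}\,g)\,\det_{\bar Q}(1+\sqrt{t/y}\,g)},\tag{2.3}$$

where the determinants are taken in the representations of $P$, $Q$ and $\bar Q$. Define also

$$C(t,y)=\oint_{|z|=1}\frac{dz}{2\pi i}\prod_{k=-1}^{1}\frac1{(1-tyz^k)(1-ty^{-1}z^k)}.\tag{2.4}$$

With $dg$ the normalized Haar measure, we will prove

$$\boxed{\ \sum_{d,h}N_{d,h}\,t^dy^h=t^4+t^8\Big(\int dg\,B\,\Delta-C\Big)\ }\tag{2.5}$$

$$\sum_{d,h}\widetilde N_{d,h}\,t^dy^h=t^4+t^8\int dg\,B.\tag{2.6}$$

### 2.2 From amplitudes to local operators

A sequence of polynomial amplitudes is the same as an on-shell functional $I=\int d^4x\,\mathcal L$, with terms of fewer than four fields dropped. Here $\mathcal L$ belongs to the ring $\hat{\mathcal R}$ of polynomials in the letters whose coefficients are power series in $\phi-v$.

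Expanded around $v$, the free superconformal transformations consist of a linear part and a shift. The shift produces the left-hand sides of (2.1) and (2.2), and the linear part produces the right-hand sides. Thus $\widetilde{\mathcal I}$ consists of the functionals invariant under Poincaré supersymmetry, SO(6) and dilatations, and $\mathcal I$ of those also invariant under $K$. Since $[K,Q]\sim \bar S$ and $\{S,\bar S\}\sim K$, we may impose the special supercharges instead of $K$.

It is convenient to replace power series by homogeneous functions. Let $\mathcal R_m$ be spanned by the operators

$$|\phi|^{m-k}\,Y_L(\phi/|\phi|)\times(k\text{ letters}),\tag{2.7}$$

with $Y_L$ a spherical harmonic of degree $L$ on $S^5$. The free superconformal algebra acts on $\mathcal R_m$. An operator of order $r$ has dimension $m+r$, so Lagrangians have $m=4-d$. By a *singlet* we mean an invariant of the Lorentz group and SO(6).

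Appendix A proves two facts about operators of order greater than four that are singlets or carry one supercharge index.

* If such an operator is covariant and of degree $m$ up to total derivatives, it has a covariant representative in $\mathcal R_m$.
* If that representative integrates to zero, it is the divergence of a covariant current in $\mathcal R_m$.

## 3 Constraints from supersymmetry

### 3.1 Up to eight derivatives

At low orders we classify the polynomial superamplitudes directly. We use the $GL(n)$ action on particle labels [12], together with the solution of the Ward identities in [13].

Let $GL(n)$ act on $\tilde\lambda_i,\eta_i$ in the fundamental representation and on $\lambda_i$ in its dual. It commutes with $P$, $Q=\sum\lambda_i\eta_i$ and $\bar Q=\sum\tilde\lambda_i\partial_{\eta_i}$. It therefore acts on the Lorentz-invariant polynomial solutions of the Ward identities. The physical ones are the permutation-invariant vectors of weight $(2,\dots,2)$.

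A triangular transformation brings generic kinematics to $\tilde\lambda_{i>2}=0$ and $\lambda_{i<n-1}=0$. A highest-weight vector is determined by its restriction to this slice, where the Ward identities force the form

$$\delta^8(Q)\,[12]^{a+2}\langle n{-}1\,n\rangle^{a'-2}f(\eta_3,\dots,\eta_{n-2}).$$

Here $f$ is a highest-weight vector of $GL(n-4)$, of some weight $\rho$. By skew Howe duality [14], the possible $f$ fill one SU(4) representation, whose Young diagram has columns of lengths $\rho_i$. It contains an Sp(4) invariant only if every $\rho_i\in\{0,2,4\}$, and we keep only these representations.

After subtracting $(2,\dots,2)$, the highest weight is

$$(a,a,2^p,0^k,(-2)^{p'},-a',-a'),\qquad a+p=a'+p',\qquad d=4+a+a',$$

where exponents denote repetition. The entries must be non-increasing. If $p=p'=0$ this gives $a=a'\ge0$, and otherwise it gives $a,a'\ge2$. For $d\le8$ only three cases remain.

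* **$d=4$.** The weight is zero. There is at most one multiplet $[0,n-4,0]$.
* **$d=6$.** The weight is $(1,1,0,\dots,0,-1,-1)$. The zero-weight space is spanned by the $s_{ij}$, whose symmetric sum vanishes. There is no solution.
* **$d=8$.** The unshifted weight is $(4^{p+2},2^k,0^{p+2})$. By skew Howe duality, its physical vectors are counted by the multiplicity of $[0,k,0]$ in ${\rm Sym}^n\mathbf 6$, which is one. Summing over $k=n-4-2p$ gives at most one copy of ${\rm Sym}^{n-4}\mathbf 6$.

Now take $n-4$ scalars soft. This differentiates $\mathcal L$ with respect to $\phi$ and commutes with the supercharges.

For $d=4$, take $\mathcal L=Q^8(\zeta\cdot\phi)^n$ with $\zeta^2=0$, using eight supercharges complementary to those that annihilate $\zeta\cdot\phi$. Its soft limit is $\zeta^{\otimes(n-4)}$ times the $F^4$ amplitude.

For $d=8$, take $\mathcal L=Q^{16}f(\phi)$, where $Q^{16}$ is the product of all sixteen supercharges. Four-point superamplitudes are SO(6) invariant, and $Q^{16}(\phi^2)^2$ is the non-zero $\partial^4F^4$ invariant [9]. The soft limit is therefore proportional to $\partial_\phi^{n-4}\Box^2f$, where $\Box$ is the Laplacian in $\phi$.

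In both cases the image is as large as the bound found above, so the soft limit is injective. The first non-zero amplitude of an element of $\widetilde{\mathcal I}$ has vanishing soft limits if $n\ge5$, and must therefore have $n=4$. Hence there is at most one solution at each of $d=4,8$, with $h=0$, and none at any other $d\le8$.

Both solutions exist and are conformal. At $d=4$ it is the invariant of [2, 3]. At $d=8$ it is

$$I_8=\int d^4x\,d^{16}\theta\;\frac{\log|\phi|}{|\phi|^4}.\tag{3.1}$$

This is non-zero because $\Box^2(|\phi|^{-4}\log|\phi|)=-48|\phi|^{-8}$. Its dilatation and $S$ variations are integrals of $|\phi|^{-4}$ with at most one $\theta$ inserted. They vanish because the Taylor series of a harmonic function consists of powers $(\zeta\cdot\phi)^n$, each annihilated by eight supercharges.

### 3.2 Beyond eight derivatives

From now on

$$\ell=d-8\ge1,\qquad m=4-d=-4-\ell .$$

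We write $Q$ and $S$ for the full sets of sixteen supercharges, and $\mathfrak n$ for the algebra spanned by $Q$ and $P$. These act on the $\phi$-dependence as differential operators with constant coefficients, so we first study plane waves in field space.

**Plane waves.** Consider $e^{\xi\cdot\phi}$ times polynomials in the letters. The part of $Q$ that raises the number of letters is multiplication by $\xi\cdot Q\phi$, and that of $P$ is multiplication by $\xi\cdot\partial_\mu\phi$. For complex $\xi$ with $\xi^2\ne0$ these are $16+4$ independent letters. Ordered monomials in $Q,P$, applied to monomials in the remaining letters, then form a basis by triangularity. The module is thus free over the enveloping algebra of $\mathfrak n$, with three consequences:

1. If $Q\mathcal L$ is a total derivative, then $\mathcal L=Q^{16}\mathcal O$ up to a total derivative.
2. If $Q^{16}\mathcal O$ is a total derivative, then $\mathcal O$ is in the image of $\mathfrak n$.
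3. The Lie algebra homology of $\mathfrak n$ with these coefficients vanishes in positive degree.

**From plane waves to arbitrary functions.** Each statement has the form "$\beta x=0$ implies $\sigma x\in{\rm im}\,\alpha$", where $\alpha,\beta,\sigma$ are covariant matrices, polynomial in $\xi$. In the first, for example, $x=(\mathcal L,X)$, $\beta x=Q\mathcal L-P\cdot X$ and $\sigma x=\mathcal L$.

At one value of $\xi$, linear algebra gives $\sigma=\alpha\kappa+\kappa'\beta$. We can choose $\kappa,\kappa'$ invariant under the stabilizer of $\xi$, which is reductive. Complex rotations and rescalings act transitively on $\{\xi^2\neq0\}$, so $\kappa,\kappa'$ extend to covariant matrices that are polynomial in $\xi$ and $1/\xi^2$. Clearing denominators gives an identity of differential operators,

$$\Box^M\sigma=\alpha\kappa+\kappa'\beta\qquad\text{for some }M\ge1.\tag{3.2}$$

Since $\Box$ commutes with $\alpha$, each statement holds in $\mathcal R_m$ whenever $\Box^M:\mathcal R_m\to\mathcal R_{m-2M}$ is bijective on the covariant elements in the source and target of $\alpha$.

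**Resonances.** We have

$$\Box\big(|\phi|^\delta Y_L\big)=(\delta-L)(\delta+L+4)\,|\phi|^{\delta-2}Y_L .$$

Consider a covariant operator (2.7) with $\nu$ supercharge indices. Under a rotation in one plane of $\mathbb R^6$, a letter has charge at most $1$ and a supercharge index at most $\frac12$. Hence $L\le k+\nu/2$. In $\Box^M$ we meet the values $\delta=m-k-2i$ with $i\ge0$, for which

$$\delta-L<0,\qquad \delta+L+4\le \tfrac\nu2-\ell-2i.\tag{3.3}$$

So $\Box^M$ is bijective whenever $\nu<2\ell$.

For singlets, statement 1 involves $\nu=0$ and statement 2 involves $\nu\le1$. Both therefore hold for $\ell\ge1$. Every element of $\widetilde{\mathcal I}_d$ is then of the form $\int d^4x\,d^{16}\theta\,\mathcal O$, and

$$\widetilde{\mathcal I}_d\cong\{\text{singlets }[\mathcal O]\text{ of order }\ell\text{ in }\mathcal R_m/\mathfrak n\mathcal R_m\}.\tag{3.4}$$

At $\ell=1$ the only Lorentz scalars are $\psi\psi$ and $\bar\psi\bar\psi$, which lie in the $\mathbf{10}$ of Sp(4). There is thus no solution at $d=9$, and we take $\ell\ge2$.

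The dimension $m+\ell=-4$ of $\mathcal O$ cancels that of the measure, so the $S$ variation of the integral is $\int d^4x\,d^{16}\theta\,S\mathcal O$. Statement 2 for $S\mathcal O$ involves $\nu\le2<2\ell$. In summary,

$$\mathcal I_d\cong\{[\mathcal O]\in\widetilde{\mathcal I}_d:\ S\mathcal O\in\mathfrak n\mathcal R_m\}.\tag{3.5}$$

## 4 Constraining the superspace action by the sub-leading soft theorem

### 4.1 The BRST complex

Introduce commuting ghosts $u,w$, each with the quantum numbers of $Q$ and order $\frac12$. Introduce also anticommuting vectors $b,c$ of order $1$. The ghost number is $-1$ for $u,b$ and $+1$ for $w,c$. Let $\mathcal C$ be the finite-dimensional space of singlets of total order $\ell$ in $\mathcal R_m\otimes\mathbb C[u,b,w,c]$. All maps below preserve helicity, so we fix $h$.

Take the BRST charge of $\mathfrak{psu}(2,2|4)$, and keep the terms with no ghosts or antighosts for dilatations, Lorentz transformations or SO(6). With structure constants suppressed, this is

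$$\mathsf d=\underbrace{Q\,\partial_u+P\,\partial_b+b\,\partial_u\partial_u}_{\textstyle\partial}+\,ww\,\partial_c+\underbrace{wS+uw\,\partial_b+c\,\partial_u\partial_w}_{\textstyle\mathsf d_1}+\,cK.\tag{4.1}$$

The part $\partial$ is the boundary operator for the homology of $\mathfrak n$.

Nilpotency of the full charge expresses $\mathsf d^2$ through the omitted generators, acting on operators and ghosts together. On singlets only the dilatation contributes. The ghost vacuum has dimension $8-4=4$, like the superspace measure. With a suitable normalization of the ghosts, for arbitrary $m$,

$$\mathsf d^2=(m+\ell+4)\,\Omega,\qquad \Omega=w\cdot\partial_u+c\cdot\partial_b .\tag{4.2}$$

Thus $\mathsf d^2=0$ on $\mathcal C$. Multiplication by $|\phi|^\epsilon$ shifts $m$ by $\epsilon$, and the term linear in $\epsilon$ in (4.2) gives

$$\mathsf d\,\mathsf e+\mathsf e\,\mathsf d=\Omega,\qquad \mathsf e=[\mathsf d,\log|\phi|]=[\partial,\log|\phi|].\tag{4.3}$$

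Evaluation at $\phi=v$ identifies $\mathcal C$ with the Lorentz and Sp(4) invariant polynomials in letters and ghosts. The only terms of $\mathsf d$ that lower the number of letters come from $S\psi\propto v$, its conjugate, and $K\partial\varphi\propto v$. They form the de Rham differential in the variables $\psi,\bar\psi,\partial\varphi$, with $w,c$ as their differentials.

Filter by the number of letters plus the ghost number. The first page of the spectral sequence is then the invariant part of $\mathcal B\otimes\mathbb C[u,b]$. It follows that

$$H^k(\mathcal C)=0\quad(k>0),\qquad \chi(\mathcal C)=\Big[\int dg\,B\,\Delta\Big]_{t^\ell y^h},\tag{4.4}$$

where $\chi$ is the Euler characteristic and the bracket denotes a coefficient.

### 4.2 The resonant states

An element of $\mathcal C$ contains $\nu\le2\ell$ spinor ghosts. Equality requires that it contain no letters and no $b$ or $c$. By (3.3), the kernel $E$ of $\Box^M$ on $\mathcal C$ consists of these elements with $L=\ell$. Their $\phi$-dependence is $|\phi|^{-4-\ell}Y_\ell$, which is already annihilated by $\Box$.

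To count them we need the Lorentz-invariant highest-weight vectors of $[0,\ell,0]$ built from $2\ell$ spinor ghosts. Only components of charge $+\frac12$ can occur. In each chirality, these components of $u$ and $w$ are two vectors of an SO(4), made of one Lorentz SU(2) and one R-symmetry SU(2). Their invariants are freely generated by the three scalar products. Writing bars for the second chirality,

$$E\cong\{\text{polynomials of degree }\ell\text{ in }\ uu,\ uw,\ ww,\ \bar u\bar u,\ \bar u\bar w,\ \bar w\bar w\}.\tag{4.5}$$

The first three variables have helicity $+1$ and ghost numbers $-2,0,2$. The last three have helicity $-1$ and the same ghost numbers.

We have $\mathsf dE=0$. Indeed, $S$ and $K$ annihilate functions of $\phi$, and all other terms in (4.1) commute with $\Box$. So $\mathsf dE\subset E$, but $E$ has only even ghost numbers. By (4.3), $\mathcal E=E\oplus\mathsf eE$ is then a subcomplex, with $\mathsf d(\mathsf ex)=\Omega x$.

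We now show that $\mathcal E$ accounts for all the higher homology of $\partial$. Fix the numbers of $w$'s and $c$'s, and let $p$ be the number of $u$'s and $b$'s. By statement 3 and (3.2),

$$\Box^M=\partial\kappa+\kappa'\partial\qquad(p\ge1).\tag{4.6}$$

A cycle is therefore exact unless there is a resonance in degree $p$ or $p+1$. Resonances occur only without $c$'s, and then only in the top degree $p_0=2\ell-\#w$.

* In degree $p_0\ge1$, eq. (4.6) shows that the cycles are precisely the elements of $E$.
* For $x\in E$, $\Box^M(x\log|\phi|)$ is a non-zero multiple of $|\phi|^{-2M}x$. These elements span a complement to the image of $\Box^M$. For a cycle $z$ of degree $p_0-1\ge1$, we can thus write $\kappa z=\Box^M(z'+x\log|\phi|)$ with $z'\in\mathcal C$. Since $\Box^M$ is injective in degree $p_0-1$, eq. (4.6) gives $z=\partial z'+\mathsf ex$.
* Suppose $p_0\ge1$ and $\mathsf ex=\partial z'$. Then $x\log|\phi|-z'$ is a cycle of top degree, so it is annihilated by $\Box^M$. By the previous item, $x=0$.

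Hence the homology of $\partial$ in each degree $p\ge1$ equals the part of $\mathcal E$ in that degree. Moreover, $\mathsf e$ is injective on $E$ in ghost numbers below $2\ell$.

### 4.3 The number of solutions

Filter $\mathcal C/\mathcal E$ by the order carried by $w$ and $c$. The leading differential is $\partial+ww\,\partial_c$. Its two terms act on different tensor factors, and both vanish on $\mathcal E$.

By section 4.2 and the Künneth formula, dividing by $\mathcal E$ removes all classes with $p\ge1$. The part of $\mathcal E$ with $p=0$ has ghost number at least $2\ell-1\ge3$, so it does not affect ghost numbers up to one. In that range the first page is as follows:

* It vanishes at negative ghost number.
* At ghost number $0$ it consists of the classes $[\mathcal O]$ in (3.4).
* At ghost number $1$ it consists of singlets $w\cdot[\mathcal O']$ with $[\mathcal O']\in\mathcal R_m/\mathfrak n\mathcal R_m$.

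The only differential between the last two spaces is $\mathsf d_1[\mathcal O]=w\cdot[S\mathcal O]$. By (3.5), $H^0(\mathcal C/\mathcal E)=\mathcal I_{d,h}$. The long exact sequence and (4.4) now give $H^k(\mathcal C)=H^k(\mathcal E)$ for $k<0$, and

$$0\to H^0(\mathcal E)\to H^0(\mathcal C)\to\mathcal I_{d,h}\to H^1(\mathcal E)\to0.\tag{4.7}$$

It remains to compute $H(\mathcal E)$. On $E$, the operators $\Omega=w\cdot\partial_u$ and $u\cdot\partial_w$ generate an $\mathfrak{sl}_2$, as for the ghosts of string field theory [15]. The six variables in (4.5) form two triplets, and the ghost number is twice the weight.

Let $e_k$ be the dimension of $E$ at ghost number $k$, so that $e_k=e_{-k}$. The map $\Omega$ is injective for $k<0$ and surjective from $k=0$ to $k=2$. Therefore

$$\dim H^k(\mathcal E)=\begin{cases}e_k-e_{k-2},&k\le0\text{ even},\\ 0,&k<0\text{ odd},\\ e_0-e_{-2},&k=1.\end{cases}$$

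The two outer terms of (4.7) have equal dimension, so $N_{d,h}=\dim H^0(\mathcal C)$. The negative ghost numbers contribute a total of $e_{-2}$ to $\chi(\mathcal C)$. In summary,

$$N_{d,h}=\chi(\mathcal C)-e_{-2}.$$

By (4.5), the generating function of $e_{-2}$ is $C(t,y)$. This proves (2.5) for $d\ge10$. For $d\le9$, eq. (2.5) agrees with section 3 because its bracket is $1+O(t^2)$. Appendix B expands the bracket and obtains (1.1).

### 4.4 3D $\mathcal N=8$ supersymmetry

The corresponding question for one $\mathcal N=8$ multiplet in three dimensions was raised in [1]. The arguments of section 3.2, section 4 and appendix A apply with SO(8) broken to SO(7) and with three translations. The only change is in (3.3).

The scalars now have dimension $\frac12$, so $m=6-2d$. The relevant factor of the Laplacian on $\mathbb R^8$ obeys

$$\delta+L+6\le\tfrac\nu2-2\ell-4 .$$

This is negative for $\ell\ge0$ and all $\nu\le\max(2,2\ell)$, so there are no resonances and $\mathcal E=0$. With $B$ and $\Delta$ built from the three-dimensional letters and generators,

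$$\sum_{d\ge8}N_d\,t^{d-8}=\int_{SU(2)\times{\rm Spin}(7)}dg\,B\,\Delta .$$

## 5 The effective action up to twelve derivatives

We return to four dimensions and identify the coefficients in (1.1). Following the notation of [1], write

$$\mathcal A_4=\delta^8(Q)\frac{[12]^2}{\langle34\rangle^2}\Big(c_4^{(0)}+c_4^{(2)}\sum_{i<j}s_{ij}^2+c_4^{(3)}\sum_{i<j}s_{ij}^3+\dots\Big).$$

By section 3, *every* superamplitude through order nine is determined by $c_4^{(0)}$ and $c_4^{(2)}$. This includes the seven- and eight-point pion amplitudes left open in [1].

At order ten, section 6 shows that $\widetilde{\mathcal I}_{10}=\mathcal I_{10}$. Any singlet integrand of the right order and degree therefore gives a solution. We claim that a basis is

$$\int d^4x\,d^{16}\theta\;\frac{\partial\phi^a\cdot\partial\phi^a}{|\phi|^8},\qquad\int d^4x\,d^{16}\theta\;\frac{F^2}{|\phi|^8},\qquad\int d^4x\,d^{16}\theta\;\frac{\bar F^2}{|\phi|^8}.\tag{5.1}$$

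Their helicities are $0,2,-2$, so it suffices to show that they are non-zero.

For the first, the four-point amplitude depends only on the SO(6) invariant quartic term of the integrand. This is $\phi^2(\partial\phi)^2$, with coefficient proportional to $\Box|\phi|^{-8}\neq0$. At four points $Q^{16}$ has rank one, and acts by contraction with the $F^4$ superamplitude. The scalar components of that amplitude are $\delta^{ab}\delta^{cd}s_{13}s_{14}$ plus two permutations. Contracting with $\delta^{ab}\delta^{cd}s_{12}$ plus two permutations gives

$$108\,s_{12}s_{13}s_{14}-6(s_{12}^3+s_{13}^3+s_{14}^3)=90\,s_{12}s_{13}s_{14}\neq0 .$$

The first integral therefore shifts $c_4^{(3)}$.

For the second, the six-point amplitude is MHV and hence SO(6) invariant. It comes from $(\phi^2)^2F^2$, with coefficient proportional to $\Box^2|\phi|^{-8}\ne0$. The eight supercharges that annihilate $F$ turn $(\phi^2)^2$ into a multiple of $(F^2)^2$, which is non-zero since $Q^{16}(\phi^2)^2\ne0$. The other eight supply $\delta^8(Q)$. This integral therefore shifts the coefficient $c_6$ in

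$$\mathcal A_6\supset c_6\,\delta^8(Q)\big([12]^2[34]^2[56]^2+\text{permutations}\big).$$

The third integral shifts $\bar c_6$.

In summary, all superamplitudes through order eleven are determined by

$$c_4^{(0)},\quad c_4^{(2)},\quad c_4^{(3)},\quad c_6,\quad\bar c_6 .$$

Those with $h=0$, which include all amplitudes of dilatons and pions, are determined by the four-point amplitude alone.

At order twelve, $c_6$ can only be joined to a four-derivative vertex, which has $h=0$. It therefore does not contribute to amplitudes with $h=0$. These depend on the three lower four-point coefficients and on $N_{12,0}=4$ new ones.

## 6 Scale vs conformal symmetry

The authors of [1] asked when the sub-leading soft theorem follows from the leading one. With maximal supersymmetry we can compare the two spaces of solutions at every order.

By (3.4), $\widetilde{\mathcal I}_{d,h}$ is the degree-zero homology of $\partial$ on the part of $\mathcal C$ without $w$ or $c$. The analysis of section 4.2 holds for all $\ell\ge1$. It shows that the other homology lies in degrees $2\ell$ and $2\ell-1$, with equal dimensions. These cancel in the Euler characteristic, which therefore equals $\widetilde N_{d,h}$.

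The ghosts $u,b$ contribute a factor $\Delta$ to this Euler characteristic, and the letters $\psi,\bar\psi,\partial\varphi$ contribute $1/\Delta$. The remaining letters give $B$. Together with section 3.1, this proves (2.6). Counting the invariants in the table of appendix B gives

$$\int dg\,B=1+t^2(1+y^2+y^{-2})+t^4\big(11+3y^2+3y^{-2}+y^4+y^{-4}\big)+O(t^5).$$

Summed over helicities, the numbers of new coefficients are:

| order $d$ | 4 | 5, 6, 7 | 8 | 9 | 10 | 11 | 12 |
|---|---|---|---|---|---|---|---|
| leading soft theorems | 1 | 0 | 1 | 0 | 3 | 0 | 19 |
| leading and sub-leading | 1 | 0 | 1 | 0 | 3 | 0 | 8 |

Through eleven derivatives, every supersymmetric polynomial solution of the leading soft theorems obeys the sub-leading one. At twelve derivatives, conformal invariance imposes eleven further conditions.

## 7 Conclusions

Equation (2.5) gives the exact freedom that supersymmetry and the soft theorems leave at each order of the rank-one Coulomb-branch action. It turns the dilaton non-renormalization theorems of [1] into statements about the whole multiplet and continues them to all orders.

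The count is made order by order, with the lower orders held fixed. We have not shown that every choice of coefficients extends to all higher orders. An obstruction of that kind would add relations among them, without affecting any of the uniqueness statements above. As in [1], we have also not included loops of massless fields.

For the six-dimensional $(2,0)$ theory, the analogue of (3.3) does not exclude resonant states that contain letters. The correction to the group integral would then need a separate computation.

## A Homogeneous representatives

Let $W$ be trivial or a supercharge representation. Tensor the Koszul complex of total derivatives,

$$0\to\hat{\mathcal R}\otimes\Lambda^4\mathbb C^4\to\dots\to\hat{\mathcal R}\otimes\mathbb C^4\to\hat{\mathcal R}\to\hat{\mathcal R}/P\hat{\mathcal R}\to0,\tag{A.1}$$

with $W$, and restrict to Lorentz invariants of a fixed total order greater than four. The complex splits according to the number $n$ of fluctuating fields.

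For $n\ge3$ it is exact, because the four components of $\sum\lambda_i\tilde\lambda_i$ form a regular sequence. For $n\le2$, the Koszul homology consists of constant forms, free fields with their equations and identities, and bilinear primaries with their conservation laws (see e.g. [16]). The scalars and spinors among these have order at most four. Hence (A.1) is exact in our range.

Terms with $n\le3$ do not contribute to its last entry. For $n=3$, an operator that is not a total derivative cannot contain both angle and square brackets. Spin at most $\frac12$ and $|h|\le3$ then bound its order by four.

Let $\mathfrak k$ consist of $\mathfrak{so}(6)$ and the generator of field rescalings, shifted so that degree $m$ has weight zero. Every entry of (A.1) but the last is a space of formal sections at $v$ of a homogeneous bundle. It is thus coinduced from $\mathfrak{sp}(4)$ to $\mathfrak k$. By Shapiro's lemma its higher $(\mathfrak k,\mathfrak{sp}(4))$ cohomology vanishes, so (A.1) stays exact on taking $\mathfrak k$-invariants.

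An invariant formal section is fixed by its value at $v$, and is therefore the Taylor series of a covariant element of $\mathcal R_m$. Exactness at the last two entries gives the two facts used in section 2.2.

## B Expansion of the generating function

The factor $\Delta$ is the character of $\mathbb C[u,\bar u]/(u^A_\alpha\bar u_{\dot\alpha A})$, with a sign for odd degree. This is the ring of four-point spinor kinematics, with the SU(4) index as particle label, whose decomposition is given in [12]. For each $j,\bar j$ and each pair of integers $k_1,k_2\ge0$, it contains one copy of spin $(j,\bar j)$ in the SU(4) representation $[2j,k,2\bar j]$, where $k=k_1+k_2$. This copy has order $j+\bar j+k$ and helicity $j-\bar j+k_1-k_2$.

By the branching rule from SO(6) to SO(5), it contains the highest weight $(m_1,m_2)$ exactly when

$$k+j+\bar j\ \ge\ m_1\ \ge\ j+\bar j\ \ge\ m_2\ \ge\ |j-\bar j|,$$

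with integer differences, and then only once. A constituent of $\mathcal B$ of order $r$ and helicity $Y$ that satisfies the last three inequalities therefore contributes

$$(-1)^{2j+2\bar j}\,t^{r+j+\bar j}\,y^{Y+j-\bar j}\,G_{m_1-j-\bar j},\qquad G_i=\sum_{k\ge i}t^k\,(y^k+y^{k-2}+\dots+y^{-k}),\tag{B.1}$$

to $\int dg\,B\Delta$. This contribution starts at $t^{r+m_1}$.

Through $t^4$ we need $r+m_1\le4$. A monomial containing a letter of order $r_0$ has $j+\bar j\ge2r_0-r$, so only letters of order at most two occur. These are $F$, $\partial F$, $\Psi=\partial\psi$, their conjugates, $\pi=\partial\phi^I$ and $T=\partial\partial\phi^a$.

The table lists all contributing constituents. Multiplicities are in parentheses, and each row with $Y\ne0$ also has a conjugate. The representations $\mathbf 4,\mathbf 5,\mathbf{10},\mathbf{14},\mathbf{16}$ have highest weights $(\frac12,\frac12),(1,0),(1,1),(2,0),(\frac32,\frac12)$.

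| monomials | $r$ | $Y$ | $(j,\bar j;\,$Sp(4)$)$ |
|---|---|---|---|
| $1$ | 0 | 0 | $(0,0;\mathbf1)$ |
| $\pi$ | 1 | 0 | $(\frac12,\frac12;\mathbf5)$ |
| $\pi^2$ | 2 | 0 | $(0,0;\mathbf1+\mathbf{14})$, $(1,1;\mathbf{14})$, $(1,0;\mathbf{10})$, $(0,1;\mathbf{10})$ |
| $F\pi$ | 2 | 1 | $(\frac12,\frac12;\mathbf5)$ |
| $F^2$ | 2 | 2 | $(0,0;\mathbf1)$ |
| $\pi\Psi$ | 5/2 | 1/2 | $(\frac12,0;\mathbf4+\mathbf{16})$, $(\frac12,1;\mathbf{16})$ |
| $F\Psi$ | 5/2 | 3/2 | $(0,\frac12;\mathbf4)$ |
| $\pi T$ (2), $\Psi\bar\Psi$ (2), $\pi F\bar F$, $\pi^3$ (3) | 3 | 0 | $(\frac12,\frac12;\mathbf5\text{ or }\mathbf{10})$ |
| $F\pi^2$ | 3 | 1 | $(1,0;\mathbf{10})$ |
| $F^2\pi$ | 3 | 2 | $(\frac12,\frac12;\mathbf5)$ |
| $T\bar\Psi$ (2), $\pi^2\bar\Psi$ (2), $F\bar F\bar\Psi$, $\pi\bar F\Psi$ | 7/2 | −1/2 | $(\frac12,0;\mathbf4)$ |
| $\partial F\,\Psi$, $F\pi\Psi$ (2) | 7/2 | 3/2 | $(\frac12,0;\mathbf4)$ |
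| $T^2$ (2), $\pi^2T$, $F\bar FT$, $\pi\Psi\bar\Psi$, $\bar F\Psi^2$, $F\bar\Psi^2$, $\pi^4$ (2), $F\bar F\pi^2$, $F^2\bar F^2$ | 4 | 0 | $(0,0;\mathbf1)$ |
| $(\partial F)^2$, $F\Psi^2$, $F^2\pi^2$ | 4 | 2 | $(0,0;\mathbf1)$ |
| $F^4$ | 4 | 4 | $(0,0;\mathbf1)$ |

Write $y_k=y^k+y^{-k}$. Summing (B.1) over the table gives

$$\begin{aligned}\int dg\,B\Delta&=\big[1+t^2(2+y_2)\big]G_0+t^4(5+2y_2+y_4)+O(t^5)\\&=1+t\,y_1+t^2(3+2y_2)+t^3(4y_1+2y_3)+t^4(10+6y_2+3y_4)+O(t^5).\end{aligned}$$

Expanding (2.4) gives

$$C=t\,y_1+t^2(2+y_2)+t^3(4y_1+2y_3)+t^4(6+5y_2+2y_4)+O(t^5).$$

The difference is $1+t^2(1+y_2)+t^4(4+y_2+y_4)+O(t^5)$, which yields (1.1). The cancellations at $t$ and $t^3$ are a check on the correction term. They are required by $0\le N_{d,h}\le\widetilde N_{d,h}$, since $\mathcal B$ has no invariants of order one or three.
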